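\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}

\numberwithin{equation}{section}
\newcounter{theo}[section]
\renewcommand{\thetheo}{\thesection.\arabic{theo}}
\newcommand{\para}{\par\medskip\refstepcounter{subsection}\noindent\textbf{\thesubsection.}\ }
\newenvironment{stmt}[1]{\par\medskip\refstepcounter{theo}\noindent\textbf{#1 \thetheo.} --- \itshape}{\par\medskip}
\newenvironment{proof}{\par\noindent\textbf{Proof.} --- }{\hfill$\square$\par\medskip}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ec}{Ec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Jc}{\mathcal{J}}
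\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Xgo}{\mathfrak{X}}
\newcommand{\Pgo}{\mathfrak{P}}
\newcommand{\fgo}{\mathfrak{f}}
\newcommand{\of}{\mathfrak{o}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\back}{\backslash}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the weighted fundamental lemma\\ in the unramified equivalued case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaudouard and Laumon proved the weighted fundamental lemma for unramified equivalued elements by means of sheaves on a toric variety. We give a shorter proof. Cohomology is used only for the truncations of the affine Springer fiber by the translates of one zonotope. These are unions of Iwahori cells, and a division algorithm cuts their homology into pieces, each involving only the roots of one endoscopic group. The Euler characteristic of convex sets then gives the weighted orbital integrals. The proof works in every characteristic, with an explicit bound on the truncation parameter.
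\end{abstract}

\tableofcontents

\section{Introduction}

\para
The stabilization of the trace formula rests on two families of local identities: the fundamental lemma of Langlands and Shelstad, and its weighted form, conjectured by Arthur \cite{Ar}. We work with their Lie algebra versions over a field of Laurent series.

For elements of unramified tori whose root valuations are all equal, both have local proofs, based on the equivariant homology of affine Springer fibers. The first is due to Goresky, Kottwitz and MacPherson \cite{GKM1,GKM2}, the second to Chaudouard and Laumon \cite{CL}. The general statements were obtained later through the Hitchin fibration. Ng\^o \cite{Ngo} proved the ordinary lemma. The weighted lemma was proved by Chaudouard and Laumon \cite{CL2} in the split case and by Halleck-Dub\'e \cite{HD} in the non-split case. Gratien and Pig\'e \cite{GP} have recently obtained the underlying global identities by $p$-adic integration, again on the Hitchin fibration.

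This article gives a short, local and self-contained proof of the main theorem of \cite{CL}.

\para\label{par:statement}
Let us state it. Let $k$ be an algebraic closure of $\Fq$, let $\tau$ be the Frobenius, and put $\of=\Fq[[\eps]]\subset F=\Fq((\eps))$. Let $G$ be a connected reductive group, $P$ a parabolic subgroup, $M$ a Levi factor of $P$ and $T$ a maximal torus of $M$, all defined over $\Fq$. Put
$$\La=X_\ast(T),\qquad V=\La\otimes\RR,\qquad \widehat T=\Hom(\La,\CC^\times).$$
Let $\Phi\supset\Phi^P\supset\Phi^M$ be the sets of roots of $T$ in $G$, $P$ and $M$. Let $V_0\subset V$ be spanned by the coroots of $M$ and the central cocharacters of $G$, and let $\La_0=\La\cap V_0$. If $z$ is a character of a subgroup of $\La$, we put
$$\Phi(z)=\{\al\in\Phi\mid \al^\vee\in\ker z\}.$$

Fix $s\in\widehat T^\tau$. Among the sets $\Phi(s')$, where $s'\in\widehat T$ agrees with $s$ on $\La_0$, let $\Phi_1,\dots,\Phi_n$ be the maximal ones. They are permuted by $\tau$, which thus acts on $[n]=\{1,\dots,n\}$. For $I\subset[n]$ put $\Phi_I=\bigcap_{i\in I}\Phi_i$, with $\Phi_\emptyset=\Phi$. When $\tau(I)=I$, let $G_I$ be the connected reductive group over $\Fq$ with maximal torus $T$, roots $\Phi_I$ and the corresponding coroots.

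Fix an integer $d\geq0$ and an element $\gamma$ which is \emph{equivalued} of valuation $d$:
$$\gamma\in\eps^d\mathfrak t(\of),\qquad \val\al(\gamma)=d\quad\text{for all }\al\in\Phi.$$
Put $d_I=d\,(|\Phi|-|\Phi_I|)/2$. An orbit of $\tau$ in $\Phi$ is \emph{symmetric} if it is stable under $\al\mapsto-\al$. The transfer factor is $\Delta_s(\gamma)=(-1)^{d\sigma}$, where $\sigma$ is the number of symmetric orbits in $\Phi^M-\Phi(s)$. The truncation parameters $D$, their regularity, and the weighted $s$-orbital integrals $J_D^{G_I,s}(\gamma)$ are defined in \S\S\ref{par:D} and \ref{par:J}.

\begin{stmt}{Theorem}\label{thm:main}
For every regular truncation parameter $D$,
$$\Delta_s(\gamma)\,J_D^{G,s}(\gamma)=\sum_{I\neq\emptyset,\ \tau(I)=I}(-1)^{|I/\tau|-1}\,q^{d_I}\,J_D^{G_I,s}(\gamma),$$
where $|I/\tau|$ is the number of orbits of $\tau$ in $I$.
\end{stmt}

There is no condition on the characteristic or on the order of $s$. The parameters $D_\la$ used in \cite{CL} are regular as soon as $|\al(\la)|\geq d+2$ for all roots $\al$.

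If $G$ is split, $\tau$ acts on $\La$ through the Weyl group of $M$. It is then trivial on $\La/\La_0$, so it fixes every $s'$ and acts trivially on $[n]$. The sum runs over all non-empty $I$, with the sign $(-1)^{|I|-1}$. For $G$ simply connected this is the theorem of \cite[\S1.2]{CL}. For arbitrary $G$ we obtain the final corollary of \cite[\S12.11]{CL}, with one correction: the sign $(-1)^{|I|-1}$ printed there is multiplied by the signature of $\tau$ on $I$. An example in \S\ref{par:sign} shows that the correction is needed.

\para
Here is the idea. A point $x$ of the affine Grassmannian has an Iwasawa polytope $\Ec(x)\subset V$, and one truncates by requiring $\Ec(x)$ to lie in a given convex set. We first use only the translates $a+Z$ of the zonotope
\begin{equation}\label{eq:Z}
Z=\sum_{\al\in\Phi}[0,m\al^\vee],\qquad m=\lfloor d/2\rfloor+1 .
\end{equation}
We call the resulting truncated affine Springer fibers \emph{windows}. Call \emph{flat} a translate, by an element of $\La$, of a subspace spanned by coroots. We show that the number of rational points of a window, as a function of $a$, is a linear combination of indicator functions of flats (Corollary \ref{cor:count}). Integrating in $a$ against the Euler characteristic counts the points of every regular truncation.

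For instance, let $G=\mathrm{SL}(2)$ and let $M=T$ be split, so that $\La=\ZZ$ and $Z=[-m,m]$. The flats are the integers and the whole line. The window at $a$ has $q^d\mathbf 1_\ZZ(a)+e$ points, where $e=(2m-d)q^d+q^{d-1}+\dots+1$. For an integer $l\geq 2m$, integration over $[m,l-m]$ gives
$$(l-2m+1)q^d+e=(l-d+1)q^d+q^{d-1}+\dots+1,$$
the number of points of the fiber truncated by $[0,l]$.

In general the coefficient of a flat is a trace on a graded representation of a lattice, of finite dimension in each degree. The generalized eigenspace of a character $z$ involves only the roots in $\Phi(z)$. After summation against $s$, only those $z$ remain for which $\Phi(z)$ lies in some $\Phi_i$. Theorem \ref{thm:main} follows by cancelling terms in pairs.

\para
Most steps of \cite{CL} are thereby avoided: the purity theorem for Arthur's truncations, the moment graph calculation, the toric variety and its vanishing theorem, the formal completions, and the quotient by a lattice with its local systems and spectral sequence. We neither use nor reprove these intermediate results, and we take only definitions from \cite{CL}. Besides basic facts on reductive groups and affine Grassmannians, we use the Thom isomorphism, the Grothendieck--Lefschetz formula and the Euler characteristic of convex sets.

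Several ingredients have a history. The paving in Proposition \ref{prop:cells} is a special case of \cite{GKM2}, and the bound on the edges of $\Ec(x)$ is in \cite{GKM3}. The homology of the whole fiber, and the idea of localizing it at a point of $\widehat T$, come from \cite{GKM1}. Its description as an ideal is due to Kivinen \cite{Ki}. We prove the forms that we need. The work closest to ours is that of Chen. Windows are enlarged and translated versions of his fundamental domain \cite{Ch1}, whose point count he related to weighted orbital integrals in \cite{Ch2}. For $\mathrm{GL}(n)$ he also obtained, by deformation, a decomposition of the homology indexed by Levi subgroups \cite{Ch3}.

On the combinatorial side, the modules $\bar R_A$ of Section \ref{sec:zono} are dual to the spaces of Dahmen and Micchelli \cite{DM}, whose relation with zonotopes and eigenspace decomposition are classical. Our filtration is a dual form of that of De Concini, Procesi and Vergne \cite{DPV}. The sorting of lattice points by faces of a zonotope, and the word ``window'', are borrowed from the study of derived categories of GIT quotients, see \cite{SV,HLS}. What we add is that this division respects the homology ideal, and that together with the Euler characteristic it proves the weighted lemma.

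\para
Sections \ref{sec:not} and \ref{sec:coh} fix the notation and recall some cohomology. Section \ref{sec:zono} contains the division algorithm. In Section \ref{sec:trunc} we pave the windows and compare them with other truncations. Their homology is computed in Section \ref{sec:hom}. Section \ref{sec:iop} defines the weighted orbital integrals and proves Theorem \ref{thm:main}.

\section{Notations}\label{sec:not}

\para\label{par:taunu}
We keep the notation of \S\ref{par:statement} and (\ref{eq:Z}), and fix a scalar product $(\cdot,\cdot)$ on $V$. The polytope $Z$ is stable under $\tau$ and under the Weyl group $W$. The support function of a closed convex set $C\subset V$ is $\psi_C(\xi)=\sup_C\xi$, for $\xi\in V^\ast$.

For $\nu\in\La$ and $v\in V$ put $\tau_\nu(v)=\nu+\tau(v)$. Let $N$ be the order of $\tau$ on $\La$. Then $\tau_\nu^N$ is the translation by the $\tau$-invariant vector $\nu+\tau\nu+\dots+\tau^{N-1}\nu$. This vector is zero if and only if $\tau_\nu$ has a fixed point. In that case, by averaging, every non-empty $\tau_\nu$-stable convex set contains a fixed point.

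\para
Put $\of_L=k[[\eps]]\subset L=k((\eps))$. Throughout, $H$ is one of the groups $G_I$, possibly $G$ itself, and $\Psi=\Phi_I$ is its set of roots. Its root subgroups are written $c\mapsto u_\al(c)$. The subgroup $M_H$ with roots $\Psi\cap\Phi^M$ is a Levi factor of the parabolic $\Fq$-subgroup $P_H$ with roots $\Psi\cap\Phi^P$.

Let $K=H(\of_L)$. The affine Grassmannian and the affine Springer fiber are
$$\Xgo=H(L)/K,\qquad \Xgo_\gamma=\{gK\in\Xgo\mid\Ad(g^{-1})\gamma\in\mathfrak h(\of_L)\},$$
with their reduced structures. For a Borel subgroup $B=TU$ of $H$ over $k$, define $\mu_B(x)\in\La$ by $x\in U(L)\eps^{\mu_B(x)}K/K$. Let $\Ec(x)$ be the convex hull of the points $\mu_B(x)$. For $\Omega\subset V$ put
$$\Xgo_\gamma(\Omega)=\{x\in\Xgo_\gamma\mid\Ec(x)\subset\Omega\}.$$
We let $\tau_\nu$ act on $\Xgo_\gamma$ by $x\mapsto\eps^\nu\tau(x)$. Then $\Ec(\tau_\nu x)=\tau_\nu\Ec(x)$.

\para
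Let $\Sc=\bigoplus_j\Sc^j$ be the symmetric algebra of $X^\ast(T)\otimes\CC$, and $\Sc^+$ its augmentation ideal. Let $R=\Sc[\La]$ be the group algebra, with basis $(e^\mu)_{\mu\in\La}$, graded by the degree in $\Sc$. We put $\tau_\nu(fe^\mu)=\tau(f)e^{\tau_\nu(\mu)}$. For $\Omega\subset V$ and an ideal $\Jc$ of $R$, let $\Jc(\Omega)$ be the set of elements of $\Jc$ with support in $\Omega$. For $\al\in\Phi$ and $\Theta\subset\Phi$ define the ideals
$$\Jc_\al=(\al,\,1-e^{\al^\vee})^d,\qquad \Jc_\Theta=\bigcap_{\al\in\Theta}\Jc_\al,\qquad \Jc_\emptyset=R.$$

If $\theta$ is an automorphism of a graded vector space $\mathcal N=\bigoplus_j\mathcal N^j$, we write
$$\Tr(\theta,\mathcal N)=\det(1-q^{-1}\tau,\Sc^1)\sum_jq^{-j}\trace(\theta,\mathcal N^j).$$
In all our uses the degrees are bounded below, the dimensions grow polynomially and the eigenvalues are bounded, so the series converges. The normalization gives $\Tr(\tau,\Sc)=1$.

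\para
Let $\delta_H\in\Sc$ be the product of the $\al^d$ over representatives of $\Psi/\{\pm1\}$. If $\sigma_H$ is the number of symmetric orbits in $\Psi$, then $\tau(\delta_H)=(-1)^{d\sigma_H}\delta_H$. Multiplying a submodule by $\delta_H$ therefore multiplies $\Tr(\tau_\nu,\cdot)$ by
$$c_H=(-1)^{d\sigma_H}q^{-d|\Psi|/2}.$$
Since $\tau$ preserves $\Phi^P$, all symmetric orbits lie in $\Phi^M$. For $I\neq\emptyset$ we have $\Phi_I\cap\Phi^M=\Phi(s)\cap\Phi^M$, whence $c_{G_I}/c_G=\Delta_s(\gamma)q^{d_I}$. So Theorem \ref{thm:main} is equivalent to
\begin{equation}\label{eq:goal}
\sum_{I\subset[n],\ \tau(I)=I}(-1)^{|I/\tau|}\,c_{G_I}\,J_D^{G_I,s}(\gamma)=0 .
\end{equation}

\section{Equivariant cohomology}\label{sec:coh}

\para\label{par:cellular}
We use $\ell$-adic cohomology, for a prime $\ell\nmid q$, and fix an isomorphism $\bar{\mathbb Q}_\ell\simeq\CC$. Thus $H^{2j}_T(\mathrm{Spec}\,k)=\Sc^j$. Call a projective $T$-variety $X$ over $k$ \emph{cellular} if it has a finite filtration by closed $T$-stable subsets whose successive differences, the cells, are representations of $T$ with all weights in $\Psi$. Each cell contains one fixed point.

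The equivariant cohomology with compact support of a cell is free over $\Sc$ on the Thom class, which has even degree. On a subrepresentation this class restricts to the Thom class times the product of the missing weights. The long exact sequences of the filtration therefore break into short ones, and give the following standard facts.
\begin{enumerate}
\item The $\Sc$-module $H_T^\bullet(X)$ is free and lives in even degrees. Its reduction modulo $\Sc^+$ is $H^\bullet(X)$.
\item Let $\Hc(X)=\Hom_\Sc(H_T^\bullet(X),\Sc)$. Integration over an irreducible closed $T$-stable subvariety $Y$ is a non-zero element $[Y]\in\Hc(X)$ of degree $-\dim Y$. The closures of the cells give a basis.
\item For a subtorus $T'$, the variety $X^{T'}$ is cellular. In these bases the map $\Hc(X^{T'})\to\Hc(X)$ is triangular, and its diagonal entries are products of roots in $\Psi$ which are non-trivial on $T'$.
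\end{enumerate}
Taking $T'=T$, we regard $\Hc(X)$ as a submodule of the $\Frac(\Sc)$-vector space $\Frac(\Sc)[X^T]$ with basis $X^T$. For $\al\in\Psi$ let $X^\al$ be the fixed locus of the torus $T_\al=(\ker\al)^0$. The next statement is the lemma of Chang and Skjelbred \cite{CS} in this easy case.

\begin{stmt}{Lemma}\label{lem:CS}
The module $\Hc(X)$ is the intersection of the localizations $\Hc(X^\al)_{(\al)}$, for $\al\in\Psi$, and of the modules $\Sc_{\mathfrak p}[X^T]$, for the other primes $\mathfrak p$ of height one.
\end{stmt}

\begin{proof}
A free $\Sc$-module is the intersection of its localizations at the primes of height one. Fact 3 identifies these localizations.
\end{proof}

\para
Suppose that $X$ and the action of $T$ are defined over $\Fq$, and let $\phi$ be the Frobenius endomorphism of $X$. Let $\theta$ act on $\Frac(\Sc)[X^T]$ by $\tau$ on the coefficients and by $\phi$ on the basis.

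\begin{stmt}{Lemma}\label{lem:lefschetz}
We have $|X^\phi|=\Tr(\theta,\Hc(X))$.
\end{stmt}

\begin{proof}
The space $H_T^{2j}(X)$ embeds in the space of maps $f:X^T\to\Sc^j$. The Frobenius endomorphism of $T$ acts on characters by $q\tau^{-1}$, so $(\phi^\ast f)(x)=q^j\tau^{-1}f(\phi x)$. Hence $\theta$ preserves $\Hc(X)$, and the transpose of $\phi^\ast$ on $H^{2j}(X)$ is $q^j\theta$ acting on the part of degree $-j$ of $\Hc(X)/\Sc^+\Hc(X)$. Since $\theta$ has finite order and $\Hc(X)$ is free, there is a graded $\theta$-equivariant isomorphism $\Hc(X)\simeq\Sc\otimes(\Hc(X)/\Sc^+\Hc(X))$. Thus $\Tr(\theta,\Hc(X))=\sum_j\trace(\phi^\ast,H^{2j}(X))$. This is $|X^\phi|$ by the Grothendieck--Lefschetz formula.
\end{proof}

\section{Zonotopes}\label{sec:zono}

\para
A \emph{flat} is a set $A=\la+E$, where $\la\in\La$ and the direction $E$ is spanned by a set of coroots, possibly empty. The flats form a locally finite family. Put
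$$\La_A=\La\cap E,\qquad \Phi_A=\{\al\in\Phi\mid\al^\vee\in E\},\qquad \Psi_A=\Psi\cap\Phi_A,$$
$$Z_A=\sum_{\al\in\Phi_A}[0,m\al^\vee],\qquad \nabla_A=\prod_{\al\in\Phi-\Phi_A}(1-e^{\al^\vee})^m .$$
The ideal $\Jc_{\Psi_A}$ is homogeneous for the grading of $R$ by $\La/\La_A$. Since $2m\geq d$ and both $\al$ and $-\al$ occur in the product, $\nabla_A\in\Jc_\al$ for $\al\notin\Phi_A$. Therefore
\begin{equation}\label{eq:sandwich}
\nabla_A\,\Jc_{\Psi_A}\subset\Jc_\Psi\subset\Jc_{\Psi_A}.
\end{equation}

For $b\in V$ let $b_A$ be the orthogonal projection of $b$ on $A$, and put $\xi_A=b_A-b$. We choose $b$ \emph{generic}: for every flat $A$ and every $\al\notin\Phi_A$ we require $(\xi_A,\al^\vee)\neq0$. This excludes countably many affine hyperplanes. The face of $Z$ on which $(\xi_A,\cdot)$ is maximal is then $v_A+Z_A$, where $v_A\in\La$ is the sum of the $m\al^\vee$ with $(\xi_A,\al^\vee)>0$. Put
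$$\Omega_A=b_A+Z_A\subset A,\qquad \fgo_A=v_A+\Omega_A,\qquad h(\mu)=\mathrm{dist}(\mu,b+Z).$$
Thus $\fgo_A$ is a face of $b_A+Z$.

\begin{stmt}{Lemma}\label{lem:partition}
The sets $\La\cap\fgo_A$ are disjoint and cover $\La$. We have $h=|\xi_A|$ on $\fgo_A$, while $h<|\xi_A|$ on the rest of $b_A+Z$, and $h>|\xi_A|$ on the rest of $v_A+A$.
\end{stmt}

\begin{proof}
By projection onto the convex set $b+Z$, every $\mu\in V$ has a unique expression $\mu=b+\xi+y$ in which $y\in Z$ maximizes $(\xi,\cdot)$ on $Z$. The point $b+y$ is the only point of $b+Z$ nearest to $\mu$, and $h(\mu)=|\xi|$. In particular $\mu\in\fgo_A$ if and only if $\xi=\xi_A$, and the first two assertions on $h$ follow. If $\mu\in v_A+A$, then
$$(\xi_A,\xi)=|\xi_A|^2+(\xi_A,v_A-y)\geq|\xi_A|^2 .$$
So either $\xi=\xi_A$ or $|\xi|>|\xi_A|$, which is the third assertion.

By genericity $\xi_A$ determines the direction of $A$, and hence $A$. So the sets $\fgo_A$ are disjoint. Finally let $\mu\in\La$, and let $E$ be the span of the coroots orthogonal to $\xi$. The face of $Z$ on which $(\xi,\cdot)$ is maximal lies in $\La+E$. Hence $A=\mu-y+E=b+\xi+E$ is a flat, and $\xi_A=\xi$.
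\end{proof}

\begin{stmt}{Proposition}\label{prop:division}
Every $f\in R$ is uniquely a finite sum $f=\sum_A\nabla_Af_A$ with $f_A\in R(\Omega_A)$. If $f\neq0$, the maximum of $h$ on its support is the largest $|\xi_A|$ with $f_A\neq0$. Moreover $f\in\Jc_\Psi$ if and only if $f_A\in\Jc_{\Psi_A}$ for all $A$.
\end{stmt}

\begin{proof}
For $\la\in\La\cap\Omega_A$, the element $\nabla_Ae^\la$ has support in $b_A+Z$, and its only term on the face $\fgo_A$ is $\pm e^{v_A+\la}$. By Lemma \ref{lem:partition}, $h$ is smaller at its other terms, and every element of $\La$ occurs exactly once as $v_A+\la$. The elements $\nabla_Ae^\la$ are thus triangular with respect to $h$, whose sublevel sets in $\La$ are finite. This proves the first two assertions.

If every $f_A$ lies in $\Jc_{\Psi_A}$, then $f\in\Jc_\Psi$ by (\ref{eq:sandwich}). Conversely, let $f\in\Jc_\Psi$ be non-zero. Among the $A$ with $f_A\neq0$, choose one with $|\xi_A|$ maximal. By Lemma \ref{lem:partition}, the part of $f$ with support in $v_A+A$ has support in $\fgo_A$, and it equals $\pm e^{v_A}f_A$. It is a homogeneous component of $f\in\Jc_{\Psi_A}$ for the grading by $\La/\La_A$. Hence $f_A\in\Jc_{\Psi_A}$. Subtract $\nabla_Af_A$ and use induction on the number of terms.
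\end{proof}

\para
The same proof applies inside a flat $A$, with $V,\La,\Phi,\Psi,b$ replaced by $A,\La\cap A,\Phi_A,\Psi_A,b_A$. Indeed $b_A$ is generic in $A$, and it has the same projection as $b$ on every flat $A'\subset A$. After multiplication by $\nabla_A$ we get
\begin{equation}\label{eq:inflat}
\nabla_AR(A)=\bigoplus_{A'\subset A}\nabla_{A'}R(\Omega_{A'}),\qquad
\nabla_A\Jc_{\Psi_A}(A)=\bigoplus_{A'\subset A}\nabla_{A'}\Jc_{\Psi_{A'}}(\Omega_{A'}).
\end{equation}
Define
$$\bar R_A=\nabla_AR(A)\Big/\sum_{A'\subsetneq A}\nabla_{A'}R(A'),$$
and let $\bar\Jc_{\Psi,A}\subset\bar R_A$ be the image of $\nabla_A\Jc_{\Psi_A}(A)$. These modules do not depend on $b$, and $\La_A$ acts on them by multiplication. By (\ref{eq:inflat}),
\begin{equation}\label{eq:reps}
\nabla_AR(\Omega_A)\xrightarrow{\ \sim\ }\bar R_A,\qquad
\nabla_A\Jc_{\Psi_A}(\Omega_A)\xrightarrow{\ \sim\ }\bar\Jc_{\Psi,A}.
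\end{equation}
So $\bar R_A$ is the tensor product of $\Sc$ with a representation of $\La_A$ of finite dimension. Consequently $\bar\Jc_{\Psi,A}$ is a finite direct sum of generalized eigenspaces $\bar\Jc_{\Psi,A,z}$, indexed by characters $z$ of $\La_A$. When $\tau_\nu(A)=A$ and $z$ is $\tau$-invariant, we put
$$t_\Psi(\nu,A,z)=\Tr(\tau_\nu,\bar\Jc_{\Psi,A,z}).$$
From now on, sums over $z$ run over the $\tau$-invariant characters of $\La_A$ which occur in $\bar R_A$.

\begin{stmt}{Proposition}\label{prop:trace}
If $a\in V$ is fixed by $\tau_\nu$, then
$$\Tr(\tau_\nu,\Jc_\Psi(a+Z))=\sum_{A\ni a,\ \tau_\nu(A)=A}\ \sum_z t_\Psi(\nu,A,z).$$
\end{stmt}

\begin{proof}
Choose $r>0$ so small that the flats not containing $a$ are at distance more than $2r$ from $a$, and the points of $\La$ outside $a+Z$ are at distance more than $2r$ from $a+Z$. Take $b$ generic with $|b-a|<r$. Then $a\in A$ if and only if $|\xi_A|<r$, and $\mu\in\La$ lies in $a+Z$ if and only if $h(\mu)<r$. Proposition \ref{prop:division} gives
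$$\Jc_\Psi(a+Z)=\bigoplus_{A\ni a}\nabla_A\Jc_{\Psi_A}(\Omega_A).$$
This decomposition need not be stable under $\tau_\nu$, but the filtration of $R$ by the submodules
$$\sum_{\dim A\leq j}\nabla_AR(A)=\bigoplus_{\dim A\leq j}\nabla_AR(\Omega_A)$$
is. By (\ref{eq:reps}), the associated graded module is canonically $\bigoplus_A\bar R_A$, and that of $\Jc_\Psi(a+Z)$ is $\bigoplus_{A\ni a}\bar\Jc_{\Psi,A}$. Now $\tau_\nu$ permutes the summands $\bar\Jc_{\Psi,A,z}$, and only the stable ones contribute to the trace.
\end{proof}

\begin{stmt}{Lemma}\label{lem:t}
The numbers $t_\Psi(\nu,A,z)$ have the following properties.
\begin{enumerate}
\item For $\la\in\La$, we have $t_\Psi(\nu+\la-\tau\la,A+\la,z)=t_\Psi(\nu,A,z)$.
\item For $\eta\in\La_A$, we have $t_\Psi(\nu+\eta,A,z)=z(\eta)\,t_\Psi(\nu,A,z)$.
\item They depend on $\Psi$ only through $\Psi\cap\Phi(z)$.
\end{enumerate}
\end{stmt}

\begin{proof}
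For 1, conjugate $\tau_\nu$ by $e^\la$. For 2, filter $\bar\Jc_{\Psi,A,z}$ by the powers of the maximal ideal of $\CC[\La_A]$ defined by $z$. This finite filtration is stable under $\tau_\nu$, and $\tau_{\nu+\eta}=e^\eta\tau_\nu$ acts on its quotients as $z(\eta)\tau_\nu$. For 3, let $\Theta=\Psi\cap\Phi(z)$ and $u=\prod_{\al\in\Phi_A-\Phi(z)}(1-e^{\al^\vee})^d$. Then $u\Jc_\Theta\subset\Jc_{\Psi_A}\subset\Jc_\Theta$, and so
$$u\,\bar\Jc_{\Theta,A,z}\subset\bar\Jc_{\Psi,A,z}\subset\bar\Jc_{\Theta,A,z}.$$
As $u$ does not vanish at $z$, it acts bijectively on $\bar\Jc_{\Theta,A,z}$. Both inclusions are equalities.
\end{proof}

\section{Truncated affine Springer fibers}\label{sec:trunc}

\para
Let $\xi\in X^\ast(T)$ be dominant for a Borel subgroup $B\supset T$ of $H$. Let $w_\xi$ be a highest weight vector in the irreducible representation $\mathsf V_\xi$ of $H$ over $k$. The valuation on $\mathsf V_\xi\otimes L$ is $K$-invariant.

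\begin{stmt}{Lemma}\label{lem:support}
For $x=gK\in\Xgo$ we have $\psi_{\Ec(x)}(\xi)=\xi(\mu_B(x))=-\val(g^{-1}w_\xi)$.
\end{stmt}

\begin{proof}
Let $B'=TU'$ be any Borel subgroup. We may take $g=u\eps^\mu$ with $u\in U'(L)$ and $\mu=\mu_{B'}(x)$. The component of weight $\xi$ of $g^{-1}w_\xi$ is $\eps^{-\xi(\mu)}w_\xi$, and there is no other component if $B'=B$. So $\xi(\mu)\leq-\val(g^{-1}w_\xi)$, with equality if $B'=B$.
\end{proof}

It follows that $\Xgo_\gamma(\Omega)$ is closed when $\Omega$ is compact and convex. We also record the formula
\begin{equation}\label{eq:SL2}
\mu_B(\eps^\mu u_\al(c)K)=
\begin{cases}\mu&\text{if $\al$ is positive for $B$,}\\
\mu+\min(0,\val c)\,\al^\vee&\text{otherwise.}\end{cases}
\end{equation}
For $\val c<0$ it comes from the identity
$\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)=
\left(\begin{smallmatrix}1&0\\c^{-1}&1\end{smallmatrix}\right)
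\left(\begin{smallmatrix}c&0\\0&c^{-1}\end{smallmatrix}\right)
\left(\begin{smallmatrix}c^{-1}&1\\-1&0\end{smallmatrix}\right)$.

\begin{stmt}{Proposition}\label{prop:summand}
For $x\in\Xgo_\gamma$, the set $\Pgo(x)=\{a\in V\mid\Ec(x)\subset a+Z\}$ is a convex polytope. For every closed convex set $C\subset V$,
$$\Ec(x)\subset C+Z\iff\Pgo(x)\cap C\neq\emptyset .$$
\end{stmt}

\begin{proof}
Let $B=TU$ and $B'=TU'$ be adjacent, and let $\al$ be the root which is positive for $B$ and negative for $B'$. Write $x=gK$ with $g=u\eps^\mu u_\al(c)$ and $u\in(U\cap U')(L)$. The $\al$-component of $\Ad(g^{-1})\gamma$ is $\al(\gamma)c$, so $\val c\geq-d$. By (\ref{eq:SL2}), $\mu_B(x)-\mu_{B'}(x)=j\al^\vee$ with $0\leq j\leq d$.

The function $\psi_Z-\psi_{\Ec(x)}$ is continuous, and linear on each Weyl chamber of $G$. Across a wall $\xi(\al^\vee)=0$, the gradient of $\psi_Z$ jumps by $2m\al^\vee$. That of $\psi_{\Ec(x)}$ jumps by $j\al^\vee$ with $j\leq d\leq 2m$, and $j=0$ if $\al\notin\Psi$. The difference is therefore convex, so it is the support function of a polytope $Z'$. Comparing support functions, we see that $\Ec(x)\subset C+Z$ if and only if $0\in C+Z'$. Taking $C$ to be a point gives $\Pgo(x)=-Z'$, and the proposition follows.
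\end{proof}

\para
We now pave the windows.

\begin{stmt}{Proposition}\label{prop:cells}
For every $a\in V$, the window $\Xgo_\gamma(a+Z)$ is a cellular projective variety. Its fixed points are the $\eps^\mu K$ with $\mu\in\La\cap(a+Z)$.
\end{stmt}

\begin{proof}
Choose $a'$ in an alcove whose closure contains $a$. Let $\Ic$ be the Iwahori subgroup generated by $T(\of_L)$ and the $u_\al(c)$ with $\val c>\al(a')$. For $\mu\in\La$ put
$$\Psi^+=\{\al\in\Psi\mid\al(\mu-a')>0\},\qquad r_\al=\lfloor\al(\mu-a')\rfloor .$$
By the Bruhat decomposition, $\Xgo$ is the disjoint union of the orbits $\Ic\eps^\mu K/K$. For a fixed order on $\Psi^+$, this orbit is the affine space of points
\begin{equation}\label{eq:cell}
x=\eps^\mu\prod_{\al\in\Psi^+}u_\al(c_\al)\,K,\qquad c_\al\in k\eps^{-r_\al}\oplus\dots\oplus k\eps^{-1}.
\end{equation}

We claim that such a point satisfies $\Ec(x)\subset a+Z$ if and only if $\mu\in a+Z$. The condition is necessary, since $\mu=\mu_B(x)$ for the Borel subgroup defined by $\Psi^+$. Suppose that it holds, and let $\xi\in X^\ast(T)$. The generators $u_\al(c)$ of $\Ic$ have $\val c\geq\al(a)$. Hence $\Ic$ preserves the set of vectors in $\mathsf V_\xi\otimes L$ whose component of each weight $\chi$ has valuation at least $\chi(a)-\xi(a)$. This set contains $w_\xi$. Lemma \ref{lem:support}, applied with $g\in\Ic\eps^\mu$, gives
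$$\psi_{\Ec(x)}(\xi)\leq\xi(a)+\max_\chi\chi(\mu-a)\leq\xi(a)+\psi_Z(\xi),$$
because the weights $\chi$ lie in the convex hull of $W\xi$ and $Z$ is $W$-stable. This proves the claim. The window is closed and lies in finitely many orbits, so it is projective.

It remains to intersect (\ref{eq:cell}) with $\Xgo_\gamma$. Let $u=\prod u_\al(c_\al)$. By $T$-equivariance, $\Ad(u^{-1})\gamma-\gamma$ has components
$$\al(\gamma)c_\al+\eps^dp_\al\qquad(\al\in\Psi^+),$$
where $p_\al$ is an $\of_L$-linear combination of monomials $c_{\beta_1}\cdots c_{\beta_j}$ with $j\geq2$ and $\beta_1+\dots+\beta_j=\al$. As $\sum r_{\beta_i}\leq r_\al$, we have $\val p_\al\geq-r_\al$. The equations of $\Xgo_\gamma$ are
$$c_\al\equiv-\eps^d\al(\gamma)^{-1}p_\al\pmod{\eps^{-d}\of_L},$$
and $\eps^d\al(\gamma)^{-1}$ is a unit. They express the coefficients of $\eps^{-j}$ in $c_\al$, for $d<j\leq r_\al$, as polynomials in the coordinates attached to roots of smaller height, and they impose nothing else. The intersection is thus a representation of $T$ in which $\al\in\Psi^+$ has multiplicity $\min(d,r_\al)$. Ordering the orbits by dimension gives the required filtration.
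\end{proof}

\section{Homology of the windows}\label{sec:hom}

\para
Let $\Omega=a+Z$ and $X=\Xgo_\gamma(\Omega)$. Identifying the fixed point $\eps^\mu K$ with $e^\mu$, we have $\Sc[X^T]=R(\Omega)$. We begin with semisimple rank one.

\begin{stmt}{Lemma}\label{lem:rankone}
For $\al\in\Psi$ we have $\al^d\,\Hc(X^\al)=\Jc_\al(\Omega)$.
\end{stmt}

\begin{proof}
For $\mu\in\La$, $\beta=\pm\al$ and $0\leq j\leq d$, let $Y\subset\Xgo_\gamma$ be the closure of
$$\{\eps^\mu u_\beta(c)K\mid\val c\geq-j\}.$$
It is a Schubert variety of dimension $j$ for the centralizer of $T_\al$, so it is cellular. By (\ref{eq:SL2}), $\Ec(x)\subset[\mu,\mu-j\beta^\vee]$ for all $x\in Y$, with equality for generic $x$. So $Y\subset X^\al$ if and only if this segment lies in $\Omega$. The fixed points of $Y$ lie on the segment and in one connected component of $\Xgo$. They are therefore among the $\mu-i\beta^\vee$ with $i=0,\dots,j$, and we can write $[Y]=\sum_ig_ie^{\mu-i\beta^\vee}$ with $g_i\in\Frac(\Sc)$.

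The determinant line bundle on $\Xgo$ attached to the adjoint representation has weight $\pm\sum_{\chi\in\Psi}\chi(\la)\chi$ at $\eps^\la K$. This expression is linear in $\la$, and for $\la=\beta^\vee$ it is a non-zero multiple of $\beta$. Shifting and rescaling the equivariant Chern class, we obtain $y\in H^2_T(Y)$ which restricts to $i\beta$ at $\mu-i\beta^\vee$. For reasons of degree, $[Y](y^p)=\beta^p\sum_ig_i\,i^p$ vanishes for $p<j$ and is a constant for $p=j$. Solving this Vandermonde system shows that $[Y]$ is a non-zero scalar multiple of
$$\beta^{-j}e^\mu(1-e^{-\beta^\vee})^j .$$

By (\ref{eq:cell}), the closures of the cells of $X^\al$ are among the varieties $Y$. Hence $\al^d\Hc(X^\al)$ is spanned over $\Sc$ by those elements $\al^{d-j}e^\mu(1-e^{\al^\vee})^j$, with $0\leq j\leq d$, whose support lies in $\Omega$.

The same elements span $\Jc_\al(\Omega)$. To see this, we may treat each coset of $\ZZ\al^\vee$ separately. It meets $\Omega$, if at all, in a string $\mu,\mu+\al^\vee,\dots,\mu+l\al^\vee$. An element with support in the string is uniquely of the form $e^\mu\sum_{j\leq l}f_j(1-e^{\al^\vee})^j$ with $f_j\in\Sc$. It lies in $\Jc_\al$ if and only if $\al^{d-j}$ divides $f_j$ for all $j<d$. The terms with $j\geq d$ are combinations of translates of $(1-e^{\al^\vee})^d$ with support in the string.
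\end{proof}

\begin{stmt}{Proposition}\label{prop:homology}
We have $\delta_H\,\Hc(X)=\Jc_\Psi(\Omega)$.
\end{stmt}

\begin{proof}
By Lemmas \ref{lem:CS} and \ref{lem:rankone}, $\delta_H\Hc(X)$ is the intersection of the $\Jc_\al(\Omega)_{(\al)}$, for $\al\in\Psi$, and of the $R(\Omega)_{\mathfrak p}$, for the other primes of height one. It thus consists of the elements of $R(\Omega)$ which lie in every $\Jc_\al(\Omega)_{(\al)}$. We have just described $\Jc_\al(\Omega)$ by conditions of divisibility by powers of $\al$, and these can be checked after localization at $(\al)$.
\end{proof}

\para
We can now count the points of the windows. Write $V^\nu$ for the set of fixed points of $\tau_\nu$ in $V$.

\begin{stmt}{Corollary}\label{cor:count}
For $\nu\in\La$, we have an equality of locally finite sums of functions on $V^\nu$:
$$c_H\sum_{x\in\Xgo_\gamma^{\tau_\nu}}\mathbf 1_{\Pgo(x)}=\sum_{A=\tau_\nu(A)}\ \sum_zt_\Psi(\nu,A,z)\,\mathbf 1_A .$$
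\end{stmt}

\begin{proof}
Let $a\in V^\nu$. Then $\tau_\nu$ preserves the projective variety $X=\Xgo_\gamma(a+Z)$, and $\tau_\nu^N=\tau^N$ on $\Xgo$. So $\tau_\nu$ is the Frobenius of an $\Fq$-structure on $X$ compatible with that of $T$. The value at $a$ of the left side is $c_H|X^{\tau_\nu}|$. By Lemma \ref{lem:lefschetz} and Proposition \ref{prop:homology} this equals $\Tr(\tau_\nu,\Jc_\Psi(a+Z))$, and Proposition \ref{prop:trace} applies. Finally, the $x$ for which $\Pgo(x)$ meets a given bounded set lie in finitely many cells (\ref{eq:cell}), and only finitely many of them are fixed by $\tau^N$.
\end{proof}

\section{Weighted orbital integrals}\label{sec:iop}

\para\label{par:D}
For a maximal proper parabolic subgroup $Q\supset M$ of $G$ over $k$, let $\varpi_Q\in X^\ast(T)$ be the primitive element on the ray through the sum of the roots of $Q$. For each parabolic subgroup $P'$ with Levi factor $M$, the $\varpi_Q$ with $Q\supset P'$ span a simplicial cone, which is a face of a Weyl chamber. These cones form a complete fan in $V_0^\perp\subset V^\ast$.

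A \emph{truncation parameter} is a $\tau$-invariant family of integers $D=(n_Q)$. In \cite{CL} it is viewed as a divisor on the toric variety of this fan. Let $\psi_D$ be the function on $V_0^\perp$ which is linear on each cone and takes the value $n_Q$ at $\varpi_Q$. Put
$$\Pi_D=\{v\in V\mid\varpi_Q(v)\leq n_Q\text{ for all }Q\}.$$
We call $D$ \emph{regular} if $\psi_D-\psi_Z$ is convex on $V_0^\perp$. It is then the support function of a polytope in $V/V_0$. The inverse image $C\subset V$ of this polytope is stable under $\tau$ and under translation by $V_0$, and
\begin{equation}\label{eq:regular}
\Pi_D=C+Z .
\end{equation}

The parameter $D_\la$ of \cite[\S\S5.4, 5.5]{CL} is given by $\psi_{D_\la}(\xi)=\max_{w\in W}\xi(w\la)$. This expression is additive in $\la$ on the dominant chamber, and it equals $\psi_Z(\xi)$ for $\la=2m\rho^\vee$, where $2\rho^\vee$ is the sum of the positive coroots. If $\la$ is dominant and $|\al(\la)|\geq d+2\geq2m$ for all roots, then $\la-2m\rho^\vee$ is dominant, so $\psi_{D_\la}-\psi_Z$ is convex. Every $\tau$-invariant $D_\la$ of this kind is therefore regular.

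\para\label{par:J}
We recall the definitions of \cite[\S\S12.2--12.4]{CL}. The weight of $x\in H(F)$ is
$$v_D(x)=\big|\{\la\in(\La/\La_0)^\tau\mid\la+\Ec(xK)\subset\Pi_D\}\big| .$$
In \cite{CL} the condition is written $\varpi_Q(\la)+\varpi_Q(\mu_B(xK))\leq n_Q$ for all $Q$, with $\varpi_Q$ dominant for $B$. This is the same by Lemma \ref{lem:support}.

Let $\mathfrak D$ be the set of $\nu\in\La/(1-\tau)\La$ such that $\eps^\nu=g^{-1}\tau(g)$ for some $g\in M_H(L)$. For such $\nu$ and $g$, the element $\gamma_\nu=\Ad(g)\gamma$ and the torus $T_\nu=gTg^{-1}$ are defined over $F$. We give volume $1$ to $H(\of)$ and to $gT(\of)g^{-1}$, and put
$$J_D^{H,s}(\gamma)=\sum_{\nu\in\mathfrak D}s(\nu)\int_{T_\nu(F)\back H(F)}\mathbf 1_{\mathfrak h(\of)}(\Ad(x^{-1})\gamma_\nu)\,v_D(x)\,\frac{dx}{dt}.$$
The opposite convention for the pairing replaces $s$ by $s^{-1}$, which changes neither the groups $G_I$ nor $\Delta_s(\gamma)$.

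\begin{stmt}{Lemma}\label{lem:unfold}
We have
$$J_D^{H,s}(\gamma)=\sum_{\nu\in\La_0/(1-\tau)\La_0}s(\nu)\,\big|\La_0^\tau\back\Xgo_\gamma(\Pi_D)^{\tau_\nu}\big| .$$
\end{stmt}

\begin{proof}
We have $T(F)=\eps^{\La^\tau}\times T(\of)$, and $H(F)/H(\of)=\Xgo^\tau$ by Lang's theorem. The substitution $x=gy$ therefore turns the integral of index $\nu$ into the sum of $v_D(gy)$ over $y\in\La^\tau\back\Xgo_\gamma^{\tau_\nu}$.

Each $\varpi_Q$ extends to a character of $M_H$, through which $M_H$ acts on $w_{\varpi_Q}$. By the Iwasawa decomposition, the formulas $\varpi_Q(\la_g)=\val\varpi_Q(g)$ define a $\tau$-equivariant homomorphism $g\mapsto\la_g$ from $M_H(L)$ to $\La/\La_0$. Lemma \ref{lem:support} gives $\psi_{\Ec(gy)}(\varpi_Q)=\varpi_Q(\la_g)+\psi_{\Ec(y)}(\varpi_Q)$. Since $\tau\la_g-\la_g\equiv\nu$, the weight $v_D(gy)$ is the number of $\la\in\La/\La_0$ such that
\begin{equation}\label{eq:triples}
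\tau\la-\la\equiv\nu\pmod{\La_0},\qquad\la+\Ec(y)\subset\Pi_D .
\end{equation}

If $\tau_\nu$ fixes some $y\in\Xgo$, then $\nu\in\mathfrak D$. Indeed, write $y=ug_1K$ with $u$ in the unipotent radical of $P_H$ and $g_1\in M_H(L)$. Then $g_1^{-1}\eps^\nu\tau(g_1)\in M_H(\of_L)$, and by Lang's theorem we can modify $g_1$ so that this element is $1$.

Thus $J_D^{H,s}(\gamma)$ is the sum of $s(\nu)$ over the $\La$-orbits of triples $(\nu,y,\la)$, with $\nu\in\La$ and $y\in\Xgo_\gamma^{\tau_\nu}$, which satisfy (\ref{eq:triples}). Here $\eta\in\La$ sends $(\nu,y,\la)$ to $(\nu+\eta-\tau\eta,\eps^\eta y,\la-\eta)$. Each orbit contains triples with $\la=0$, and these form one $\La_0$-orbit. For them, (\ref{eq:triples}) says that $\nu\in\La_0$ and $y\in\Xgo_\gamma(\Pi_D)$.
\end{proof}

\para
We use Hadwiger's theorem on the existence of the Euler characteristic \cite[\S5.2]{KR}, in the following form. \emph{If finitely many compact convex sets $C_j$ in a real affine space satisfy $\sum_ja_j\mathbf 1_{C_j}=0$, then the sum of the $a_j$ with $C_j\neq\emptyset$ is zero.} (On a line, add up the jumps at the right end points. In general, slice by parallel hyperplanes and use induction.)

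Assume that $D$ is regular, and let $C$ be as in (\ref{eq:regular}). Let $\Ac$ be the set of flats which meet $C$ and whose direction $E$ satisfies $E\cap V_0^\tau=0$. This set does not depend on $H$.

\begin{stmt}{Proposition}\label{prop:euler}
For $\nu\in\La_0$,
$$c_H\,\big|\La_0^\tau\back\Xgo_\gamma(\Pi_D)^{\tau_\nu}\big|=\sum_{A\in\La_0^\tau\back\Ac^{\tau_\nu}}\ \sum_zt_\Psi(\nu,A,z).$$
Both quotient sets are finite, and they are empty for all but finitely many $\nu$ modulo $(1-\tau)\La_0$.
\end{stmt}

\begin{proof}
If $V^\nu=\emptyset$, then $\tau_\nu^N$ is the translation by a non-zero vector of $V_0^\tau$. It preserves no polytope and no flat in $\Ac$, so both sets are empty. The remaining $\nu$ form the kernel of $1+\tau+\dots+\tau^{N-1}$ in $\La_0$, in which $(1-\tau)\La_0$ has finite index.

Suppose that $V^\nu\neq\emptyset$, and put $C^\nu=C\cap V^\nu$. By \S\ref{par:taunu}, a $\tau_\nu$-stable convex set meets $C$ if and only if it meets $C^\nu$. In particular, by Proposition \ref{prop:summand} and (\ref{eq:regular}), a point $x\in\Xgo_\gamma^{\tau_\nu}$ lies in $\Xgo_\gamma(\Pi_D)$ if and only if $\Pgo(x)$ meets $C^\nu$. The quotient $C^\nu/\La_0^\tau$ is compact. So the terms of Corollary \ref{cor:count} whose support meets $C^\nu$ fall into finitely many $\La_0^\tau$-orbits.

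Let $C_r$ be the compact convex set of points of $C^\nu$ whose orthogonal projection on $V_0^\tau$ has norm at most $r$. Multiply the identity of Corollary \ref{cor:count} by $\mathbf 1_{C_r}$ and apply Hadwiger's theorem:
\begin{equation}\label{eq:euler}
c_H\,\big|\{x\in\Xgo_\gamma^{\tau_\nu}\mid\Pgo(x)\cap C_r\neq\emptyset\}\big|
=\sum_{A=\tau_\nu(A),\ A\cap C_r\neq\emptyset}\ \sum_zt_\Psi(\nu,A,z).
\end{equation}
If $V_0^\tau=0$, this is the assertion. Otherwise, divide by the number $N(r)$ of points of $\La_0^\tau$ of norm at most $r$, and let $r\to\infty$. The sets $\Pgo(x)\cap C^\nu$ are compact, and so are the sets $A\cap C^\nu$ for $A\in\Ac$. The corresponding orbits are free, and each one that meets $C^\nu$ contributes $(1+o(1))N(r)$ terms to (\ref{eq:euler}). These terms are equal, by Lemma \ref{lem:t}(1). If instead the direction $E$ of $A$ meets $V_0^\tau$ non-trivially, the translates of $A$ are indexed by the image of $\La_0^\tau$ in $V/E$. This is a discrete subgroup of smaller rank, so only $o(N(r))$ translates meet $C_r$. The limit is the stated formula.
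\end{proof}

\para \textbf{Proof of Theorem \ref{thm:main}.} ---
Lemma \ref{lem:unfold} and Proposition \ref{prop:euler} give
\begin{equation}\label{eq:final}
c_H\,J_D^{H,s}(\gamma)=\sum_{(\nu,A,z)}s(\nu)\,t_\Psi(\nu,A,z).
\end{equation}
The sum runs over the triples with $\nu\in\La_0$ and $A\in\Ac^{\tau_\nu}$, modulo the action of $\La_0$ described in Lemma \ref{lem:t}(1). This index set is finite and does not depend on $H$.

Group the terms according to $z$ and the direction $E$ of $A$, and call the partial sums $S_\Psi(E,z)$. To prove (\ref{eq:goal}), it is enough to show that, for each pair $(E,z)$,
\begin{equation}\label{eq:last}
\sum_{\tau(I)=I}(-1)^{|I/\tau|}S_{\Phi_I}(E,z)=0 .
\end{equation}

For $\eta\in\La_0\cap E$, the map $(\nu,A,z)\mapsto(\nu+\eta,A,z)$ permutes the indices of $S_\Psi(E,z)$. By Lemma \ref{lem:t}(2), it multiplies each term by $s(\eta)z(\eta)$. So all the sums $S_{\Phi_I}(E,z)$ vanish unless $s=z^{-1}$ on $\La_0\cap E$.

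Assume that this equality holds. Then $s|_{\La_0}$ and $z^{-1}$ glue to a character of $\La_0+(\La\cap E)$, which extends to some $s'\in\widehat T$. Hence $\Phi(z)\subset\Phi(s')\subset\Phi_i$ for some $i$. Since $\Phi(z)$ is $\tau$-stable, it lies in $\Phi_O$, where $O$ is the orbit of $i$ under $\tau$. Pair each $\tau$-stable set $I$ disjoint from $O$ with $I\cup O$. The two sets have opposite signs in (\ref{eq:last}), and
$$\Phi_I\cap\Phi(z)=\Phi_{I\cup O}\cap\Phi(z).$$
By Lemma \ref{lem:t}(3), their contributions cancel. \hfill$\square$

\para\label{par:sign}
We end by showing that $|I/\tau|$ cannot be replaced by $|I|$ in Theorem \ref{thm:main}. Let $G$ be the unitary group in four variables, with $\La=\ZZ^4$ and $\tau(e_i)=-e_{5-i}$. Let $M$ have coroots $\pm(e_2-e_3)$, and let $s=(1,\zeta,\zeta^{-1},1)$ for a root of unity $\zeta\neq\pm1$. Take $d\geq1$ and a regular $D=D_\la$.

The sets $\Phi_1,\dots,\Phi_4$ correspond to the partitions $124|3$, $134|2$, $12|34$ and $13|24$. Frobenius exchanges the first two and fixes the others. The two signs thus differ exactly when $I\supset\{1,2\}$. The group $H=G_{\{1,2\}}$ has coroots $\pm\al^\vee=\pm(e_1-e_4)$, and the three larger sets $I$ give $T$. So the two versions of the right side differ by
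$$2q^{6d}\big(q^{-d}J_D^{H,s}(\gamma)-J_D^{T,s}(\gamma)\big).$$
Here $M_H=T$. We have $J_D^{T,s}(\gamma)=v_D(1)>0$, and $J_D^{H,s}(\gamma)$ is the sum of $v_D(u_\al(c))$ over the $q^d$ classes $c\in\eps^{-d}\of/\of$. For $c\notin\of$, the polytope $\Ec(u_\al(c)K)$ is a segment with end point $0$ which does not lie in $V_0$. Hence $v_D(u_\al(c))<v_D(1)$, and the difference is not zero.

\end{document}
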